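\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Universal groups generated by finite automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
For a finite alphabet $X$ and $m\geq 2$, let $\cF_m(X)$ be the group of automorphisms of the tree $X^{*}$
which, together with their inverses, are computed by cascades of automata with at most $m$ states each.
These groups exhaust the group of finite-state automorphisms. We prove that $\cF_m(X)$ embeds into one of
its own subgroups that is generated by a finite automaton. Hence, once the finite simple groups involved in
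automata are bounded, one automaton group contains all the others, whatever their numbers of states and
letters. In particular, a single automaton over two letters generates a group that contains all finitely
generated torsion-free nilpotent groups, the level two congruence subgroup of $GL_n(\bZ)$ for every $n$,
and all binary automaton groups of polynomial activity.\\

\noindent \textbf{Mathematics Subject Classification 2020}: 20E08, 20F10, 20F18, 68Q70

\vspace{0.1cm}\noindent \textbf{Keywords}: automaton group, finite-state action, universal group,
nilpotent group, Krohn--Rhodes theorem
\end{abstract}

\section{Introduction}

Let $X^{*}$ be the rooted tree of words over a finite alphabet $X$. An automorphism $g$ of this tree and a
word $v$ determine an automorphism $g|_v$, the \textit{state} of $g$ at $v$, by the rule
$g(vw)=g(v)g|_v(w)$. If $g$ has finitely many states, it is called \textit{finite-state}. A \textit{finite
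automaton} is a finite set $A$ of automorphisms that contains all states of its elements, and the group
$\langle A\rangle$ is an \textit{automaton group}. Thus automaton groups are the finitely generated groups
given with a faithful finite-state self-similar action. Such a group is \textit{self-replicating} if it is
transitive on $X$ and the map $g\mapsto g|_x$ sends the stabilizer of a letter $x$ onto the whole group.

A central problem of the subject is to describe the groups realized by finite automata (see \cite{GNS,Nek}).
One form of the problem asks for an automaton that generates a given group. For finitely generated
torsion-free nilpotent groups it has been studied through virtual endomorphisms. Nekrashevych and Sidki
\cite{NS} treated $\bZ^n$, Berlatto and Sidki \cite{BeS} gave non-abelian examples, and Bondarenko and
Kravchenko \cite{BK} determined which surjective virtual endomorphisms produce finite-state actions. Mathieu
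\cite{Mat} showed that some of these groups are not self-similar at all.

The other form of the problem asks for an automaton group that contains a given group. The basic example is
due to Brunner and Sidki \cite{BS}. A matrix $M\in GL_n(\bZ)$ acts on vectors of dyadic integers, written as
sequences over the alphabet $\{0,1\}^n$. Its states are the maps $\xi\mapsto M\xi+c$, where $c$ is the carry,
and there are finitely many of them. So every finitely generated torsion-free nilpotent group lies in an
automaton group. There are many further embeddings of this kind (see, e.g., \cite{OP}). The most uniform ones
are the embeddings of groups of bounded and polynomial activity into the mother groups of \cite{BKN,AAV}. In
all these results the ambient automaton grows with the group that is being embedded.

In some other classes of groups no such growth is needed. Higman \cite{Hig} constructed a finitely presented
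group containing all finitely presented groups, and Salo \cite{Salo} constructed a finitely generated group
of reversible cellular automata containing all such groups. In this paper we prove an analogous theorem for
automaton groups. Some restriction is unavoidable, because a tree over $d$ letters has no automorphism of
prime order $p>d$. It turns out to be enough to bound the finite simple groups involved in the automaton.

A \textit{machine} over $X$ is a finite set $Q$ with an initial element $q_0$ and a map
$\delta:Q\times X\to Q$, which we extend to words. It \textit{computes} an automorphism $g$ if the
permutation of $X$ induced by $g|_v$ depends only on $\delta(q_0,v)$. The machine is an
\textit{$m$-cascade} if $Q=Q_1\times\dots\times Q_L$, where $|Q_t|\leq m$ and the $t$-th coordinate of
$\delta(q,x)$ depends only on $x$ and on the first $t$ coordinates of $q$. The length $L$ is arbitrary. Let
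$\cF_m(X)$ be the set of automorphisms $g$ such that each of $g$ and $g^{-1}$ is computed by some
$m$-cascade. The sets $\cF_2(X)\subseteq\cF_3(X)\subseteq\dots$ are countable groups, and their union is the
group of all finite-state automorphisms of $X^{*}$.

\begin{theorem}\label{thm_main1}
Let $X$ be an alphabet of $d\geq 2$ letters and let $m\geq 2$. There exists a self-replicating automaton
group $U(d,m)\leq\cF_m(X)$ that contains a subgroup isomorphic to the whole group $\cF_m(X)$.
\end{theorem}

The same group absorbs automata over all other alphabets, under a condition that can be read off the
automaton. Let $A$ be a finite automaton over an alphabet $Z$. Its \textit{output group} is the subgroup of
$\Sym(Z)$ generated by the permutations that the elements of $A$ induce on $Z$. Its \textit{transition
monoid} consists of the maps $A\to A$, $a\mapsto a|_v$, for $v\in Z^{*}$. The \textit{primes} of $A$ are the
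simple quotients of the groups contained in the transition monoid of $A$ or of $A^{-1}$.

\begin{theorem}\label{thm_main2}
Let $A$ be a finite automaton over an arbitrary alphabet. Suppose that the composition factors of its output
group embed in $\Sym(d)$ and that its primes have order at most $m$. Then $\langle A\rangle$ embeds in
$U(d,m)$.
\end{theorem}

Every automaton satisfies these conditions for some $d$ and $m$, and nothing is assumed about its numbers of
states and letters. Small values of $d$ and $m$ already cover several classical families. Recall that an
automaton $A$ has \textit{polynomial activity} \cite{Sid} if, for each $a\in A$, the number of words $v$ of
length $n$ with $a|_v\neq e$ is bounded by a polynomial in $n$.

\begin{theorem}\label{thm_main3}
\begin{enumerate}
\item[(a)] The group $U(2,2)$ contains the level two congruence subgroup of $GL_n(\bZ)$ for every $n$. In
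particular, it contains every finitely generated torsion-free nilpotent group and a finite index subgroup of
every polycyclic group.
\item[(b)] For a prime $p$, the group $U(p,p)$ contains a finite index subgroup of every finitely generated
linear group over a global field of characteristic $p$.
\item[(c)] The group $U(d,2)$ contains every group generated by a finite automaton of polynomial activity
over $d$ letters.
\end{enumerate}
\end{theorem}

Here ``contains'' means ``contains an isomorphic copy of''. We stress that the dependence on $m$ is not
removed. The chain $\cF_m(X)$ need not stabilize (see Section~\ref{Section_Example}), and we do not know
whether one automaton group contains all automaton groups over two letters.

The proof uses two standard devices of reversible computation: Bennett's method of computing, copying and
uncomputing \cite{Ben}, and the double toggling of a bit of unknown value \cite{Bar}. Extra tracks and
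commutator identities play a similar role in \cite{Salo}. The main difficulty is that a simulation needs
empty workspace, while the relations of a group must hold on all inputs. An automaton, unlike a cellular
automaton, can carry an error arbitrarily far. We deal with this by letting a group act on two copies of the
input only until the copies differ or the workspace is found to be occupied. This truncated action is a
homomorphism, and it can be written exactly in terms of finitely many fixed automata.

\section{Preliminary information about automata}

Groups act on the left, and we identify an automorphism of $Z^{*}$ with its action on infinite sequences
$z_0z_1\ldots$. We write $\sigma(g)$ for the permutation of $Z$ induced by $g$. Thus $g$ replaces the letter
$z_j$ by its image under $\sigma(g|_{z_0\ldots z_{j-1}})$. We have $(gh)|_v=g|_{h(v)}h|_v$ and
$g^{-1}|_{g(v)}=(g|_v)^{-1}$.

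\vspace{0.2cm}\textbf{Cascades.} If a machine computes $g$, then $g|_v$ is computed by the same machine
started at $\delta(q_0,v)$. Hence $g$ is finite-state, and $\cF_m(Z)$ is closed under taking states. Given
$m$-cascades for $g$ and $h$, we get one for $gh$ by listing the coordinates for $h$ first and feeding the
output of $h$ to the coordinates for $g$. Hence $\cF_m(Z)$ is a group. An automorphism with at most $m$
states belongs to $\cF_m(Z)$, since it and its inverse are computed by cascades of length one.

The transition monoid of a machine consists of the maps $\delta(\cdot,v):Q\to Q$. We need the following form
of the prime decomposition theorem.

\begin{theorem}[Krohn and Rhodes \cite{KR}; see {\cite[Chapter~II]{Eil}}]\label{thm_KR}
For every machine $(Q,\delta)$ there exist a cascade $(Q_1\times\dots\times Q_L,\delta')$, a subset of
$Q_1\times\dots\times Q_L$ closed under transitions, and a map of this subset onto $Q$ that commutes with
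transitions. The cascade can be chosen so that each $Q_t$ either has two elements or is a simple quotient of
a group contained in the transition monoid of $(Q,\delta)$.
\end{theorem}

So if $m\geq 2$ and all these simple quotients have order at most $m$, then every automorphism computed by
the machine is computed by an $m$-cascade. Note that a group contained in the transition monoid acts
faithfully by permutations on the image of its identity element. In particular, if all periodic points of
all maps in the monoid are fixed points, then all such groups are trivial and we can take $m=2$.

\vspace{0.2cm}\textbf{Change of alphabet.} Call a finite group $P$ \textit{$d$-bounded} if it has a chain of
subgroups $P=P_0\geq P_1\geq\dots\geq P_l=\{e\}$ with $[P_i:P_{i+1}]\leq d$. This property passes to
subgroups and extensions, and it holds for $\Sym(d)$. Hence it holds for iterated wreath products of
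$d$-bounded groups, and for groups whose composition factors embed in $\Sym(d)$.

\begin{proposition}\label{prop_alphabet}
Let $H\leq\cF_m(Z)$, where $m\geq 2$. Suppose that the permutations $\sigma(h|_v)$, for $h\in H$ and
$v\in Z^{*}$, lie in a $d$-bounded group $P\leq\Sym(Z)$. Then $H$ embeds in $\cF_m(X)$ for $|X|=d\geq 2$.
\end{proposition}
\begin{proof}
Let $X=\{0,\ldots,d-1\}$. The cosets $\gamma P_i$ form a rooted tree of depth $l$ on which $P$ acts, and its
leaves are the elements of $P$. Numbering the children of every vertex from $0$, we identify it with a
subtree of $X^{*}$. Extend the action of $P$ to $X^{*}$ by the rule $\gamma(b'b'')=\gamma(b')b''$, where
$b'$ is the longest prefix that lies in the subtree.

Choose a power of two $k\geq l+|Z|$ and encode the letters of $Z$ by distinct words of length $k-l$. Let
$W\subseteq X^k$ consist of the words formed by a leaf $\gamma\in P$ followed by the code of a letter $z$,
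and map such a word to $\gamma(z)$. The set $W$ is $P$-invariant, and we obtain a $P$-equivariant surjection
$\zeta:W\to Z$.

Cut a sequence over $X$ into blocks $b_0,b_1,\ldots$ of length $k$. Let $v_n\in Z^{*}$ be the word obtained
by applying $\zeta$ to those of $b_0,\ldots,b_{n-1}$ that belong to $W$. For $h\in H$ let $\widehat h$
replace every block $b_n$ by its image under $\sigma(h|_{v_n})$. By equivariance, this replaces $v_n$ by
$h(v_n)$. Therefore $h\mapsto\widehat h$ is a homomorphism, and it is injective because $\zeta$ is onto.

An $m$-cascade for $\widehat h$ has three groups of coordinates. The first is a binary counter of the position
modulo $k$. The second stores the part of the current block read so far, with one bit for each position in
the block and each letter of $X$. The third is an $m$-cascade for $h$, which makes a step only at the end of
a block from $W$. The same construction applies to $h^{-1}$.
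\end{proof}

We will also regard automorphisms of $Z^{*}$ as automorphisms of $(Z^N)^{*}$. For an automaton, this replaces
the transition monoid by the submonoid given by the words of length divisible by $N$. The new output group
lies in an iterated wreath product of copies of the old one, so it remains $d$-bounded if the old one was.

\section{Proof of Theorems~\ref{thm_main1}, \ref{thm_main2} and \ref{thm_main3}}

Fix $X$ and $m$, and put $S=\{0,1,\ldots,m-1\}$. An \textit{instruction} is a pair of maps
$\lambda:S\to\bF_2$ and $\mu:S\times X\times\bF_2\to S$. Choose $r$ and a surjection from $\bF_2^r$ onto the
finite set of instructions. We will work over the alphabet
\[
Y=\bF_2^r\times\bF_2\times\bF_2\times X\times X.
\]
A sequence over $Y$ consists of five \textit{tracks} $(p,w,u,x,y)$. The track $p$ will hold a program, $w$ is
workspace, $u$ is a control track, and $x,y$ are two copies of the data. We call a position $j\geq 0$
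\textit{live} if
\[
p_i=0 \mbox{ and } w_i=0 \mbox{ for all } i\leq j, \qquad x_i=y_i \mbox{ for all } i<j.
\]
The live positions form an initial segment. This segment does not change if we alter $u$, or if we alter $x$
and $y$ at positions that are not live.

Let $V$ be the group generated by the following finite set of automorphisms of $Y^{*}$. In each case the
tracks that are not mentioned as changing are left as they are.
\begin{enumerate}
\item The automorphism $\Sigma$ replaces $p_j$ by $p_0+\dots+p_j$. For $c\in\bF_2^r$, the automorphism $N_c$
replaces $p_j$ by $p_j+c$.
\item The automorphism $I_w$ has a memory $s\in S$, initially $0$. At position $j$ it reads the instruction
$(\lambda,\mu)$ encoded by $p_j$, adds $\lambda(s)$ to $w_j$, and changes its memory to $\mu(s,x_j,w_j)$,
where $w_j$ is the value before the addition. The automorphism $I_u$ is defined in the same way, but adds
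$\lambda(s)$ to $u_j$ instead of $w_j$.
\item For a transposition $\pi\in\Sym(X)$, the automorphism $T_\pi$ replaces $y_j$ by $\pi^{u_j}(y_j)$ at all
positions. The automorphism $B_\pi$ does the same only at the positions that are not live.
\item The automorphisms obtained from those in 2 and 3 by exchanging the roles of $x$ and $y$.
\end{enumerate}
Each generator has at most $m$ states; for $B_\pi$ one only has to remember whether the next position can
still be live. So $V\leq\cF_m(Y)$. Order the coordinates of a letter of $Y$ as follows: the $r$ bits of $p$,
then $w,u,x,y$. Every state of every generator permutes each coordinate of a letter in a way that depends
only on the preceding coordinates. Such permutations form an iterated wreath product of copies of $\Sym(2)$
and $\Sym(X)$, which is $d$-bounded. Hence Proposition~\ref{prop_alphabet} applies to $V$.

Our goal is to embed $\cF_m(X)$ in $V$. Let us call an element of $V$ a \textit{$w$-program} if it changes
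only the track $w$, adding to it a sequence that depends only on $p,w,x$. Define \textit{$u$-programs} in the
same way: they add to $u$ a sequence that depends only on $p,w,x$. These conditions refer to all inputs. Both
kinds of programs form subgroups of $V$.

\begin{lemma}\label{lemma_pass}
Let $\Pi$ be a periodic sequence of instructions whose period is a power of two. There exist a $w$-program
and a $u$-program which, on inputs with $p=0$, change $w$ (respectively $u$) as $I_w$ (respectively $I_u$)
does when it reads the instructions $\Pi$.
\end{lemma}
\begin{proof}
Identify the track $p$ with a power series in $\bF_2[[z]]^r$. Then $\Sigma$ is multiplication by
$(1+z)^{-1}$, and $\Sigma^{i-1}N_c\Sigma^{1-i}$ is translation by $c(1+z)^{-i}$. Encode $\Pi$ by a sequence
of period $k=2^s$. Its series has the form $f(z)/(1+z^k)=f(z)(1+z)^{-k}$ with $\deg f<k$, so it is a sum of
series $c(1+z)^{-i}$ with $1\leq i\leq k$. Hence translation of $p$ by this series is an element $\tau\in V$.
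The required programs are $\tau^{-1}I_w\tau$ and $\tau^{-1}I_u\tau$.
\end{proof}

We call the programs given by Lemma~\ref{lemma_pass} \textit{passes}. Consider now a sequence of functions
$\Phi_j(w,x)$, $j\geq 0$, with values in $\bF_2$. We say that it is \textit{local} if there is a power of two
$R$ with the following properties: $\Phi_j$ depends only on the entries of $w$ and $x$ at the positions $i$
with $j-R\leq i<j$, and for $j\geq R$ the rule defining $\Phi_{j+R}$ is the shift of the rule defining
$\Phi_j$.

\begin{lemma}\label{lemma_local}
Let $(\Phi_j)$ be local. There is a $u$-program which, on inputs with $p=0$, adds $\Phi_j(w,x)$ to $u_j$ for
all $j$. Suppose in addition that there is a set $J$ of positions such that $\Phi_j=0$ for $j\notin J$ and
no $\Phi_j$ depends on the entries $w_i$ with $i\in J$. Then there is a $w$-program which, on inputs with
$p=0$, adds $\Phi_j(w,x)$ to $w_j$ for all $j$.
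\end{lemma}
\begin{proof}
Every $\Phi_j$ is a sum of \textit{tests}, that is, indicator functions of prescribed values of the entries
on which it depends. We add the tests one at a time. In the second case this is legitimate, because the
entries of $w$ that are written are never read.

Fix a residue $a$ modulo $2R$ and a test that occurs at the positions $j\equiv a$, $j\geq R$. The windows
$[j-R,j]$ for these $j$ are disjoint. Use a pass of period $2R$ with memory values $0$ and $1$. At position
$j-R$ it sets the memory to $1$ if the entries there pass the test, and to $0$ otherwise. At the following
positions before $j$ it sets the memory to $0$ whenever an entry fails the test. At position $j$ it adds the
memory to the target track. At all other positions it does nothing. If $a<R$, this pass adds $0$ at position
$a$, because the memory still has its initial value $0$ there.

It remains to add a test at a single position $j<R$. Use a pass of period $2R$ in which the memory value $1$
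is never left. Before position $j$ the pass moves from $0$ to $1$ whenever an entry fails the test. At
position $j$ it adds $1$ if the memory is $0$, and then moves to $1$. It adds nothing in the later periods.
\end{proof}

The next lemma shows that the single workspace track suffices for cascades of any length.

\begin{lemma}\label{lemma_cascade}
Let $(Q,\delta,q_0)$ be an $m$-cascade over $X$ and let $\beta:Q\to\bF_2$. There is a $u$-program which adds
$\beta(\delta(q_0,x_0\ldots x_{j-1}))$ to $u_j$ whenever $p$ and $w$ vanish at all positions $i\leq j$.
\end{lemma}
\begin{proof}
Since the elements of $V$ are automorphisms of a tree, it is enough to consider inputs with $p=0$ and $w=0$.
Enlarging and renaming the sets $Q_t$, we may assume that $Q=S^L$ and $q_0=(0,\ldots,0)$.

Choose a power of two $k\geq L(m^m+m)$ and cut the positions into blocks $[nk,(n+1)k)$, $n\geq 0$. Let
$(q_1(n),\ldots,q_L(n))$ be the state of the cascade after reading the first $n$ blocks of $x$. Then
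\[
q_t(n+1)=\varphi_{t,n}(q_t(n)),
\]
where the map $\varphi_{t,n}:S\to S$ is determined by block $n$ of $x$ and by $q_1(n),\ldots,q_{t-1}(n)$.
Reserve in every block, at the same offsets, distinct cells $[t,\varphi]$ and $[t,s]$ of the track $w$, for
$1\leq t\leq L$, $\varphi:S\to S$ and $s\in S$. Place all cells $[t,\varphi]$ before all cells $[t,s]$.

We construct a $w$-program $C$ after which the cell $[t,s]$ of block $n$ contains $1$ if and only if
$q_t(n)=s$. We fill the cells by induction on $t$. Suppose that this has been done for the indices less than
$t$, and that all other cells still contain $0$.

First, in each block $n\geq 1$ put $1$ in the cell $[t,\varphi_{t,n-1}]$. The bits to be written are
functions of block $n-1$ of $x$ and of the cells $[t',s]$, $t'<t$, of block $n-1$. They form a local sequence
with $R=2k$, and the cells written are different from the cells read. So Lemma~\ref{lemma_local} provides the
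required $w$-program.

Next apply the following pass of period $k$. At a cell $[t,\varphi]$ that contains $1$, it applies $\varphi$
to its memory. At a cell $[t,s]$ it adds $1$ if its memory equals $s$. Elsewhere it does nothing. The memory
starts at $0=q_t(0)$, is not changed in block $0$, and is changed from $q_t(n-1)$ to $q_t(n)$ in block
$n\geq 1$ before the cells $[t,s]$ are reached. This completes the induction.

After $C$, for a position $j$ in block $n\geq 1$, the state $\delta(q_0,x_0\ldots x_{j-1})$ is determined by
the cells $[t,s]$ of block $n-1$ and by the letters $x_{(n-1)k},\ldots,x_{j-1}$. For $j$ in block $0$ it is
determined by $x_0,\ldots,x_{j-1}$. Hence the values of $\beta$ at these states are given by a local sequence
with $R=2k$. Let $D$ be a $u$-program that adds this sequence. On every input $D$ changes only $u$, and $C$
neither reads nor changes $u$. Therefore $C^{-1}DC$ is a $u$-program, and it has the required property.
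\end{proof}

On other inputs the program of Lemma~\ref{lemma_cascade} adds a sequence over which we have no control. We now
show that these values can be cancelled exactly. For an automorphism $g$ of $X^{*}$, define an automorphism
$\widetilde g$ of $Y^{*}$ as follows. At every live position $j$ it applies the permutation
\[
\sigma_j=\sigma(g|_{x_0\ldots x_{j-1}})=\sigma(g|_{y_0\ldots y_{j-1}})
\]
to both $x_j$ and $y_j$, and it changes nothing else. Since both letters undergo the same permutation, the
segment of live positions is preserved. On this segment $\widetilde g$ acts as $g$ on each of the words $x$
and $y$. Hence $g\mapsto\widetilde g$ is a homomorphism. It is injective, because all positions are live when
$p=0$, $w=0$ and $x=y$.

\begin{proposition}\label{prop_main}
If $g\in\cF_m(X)$, then $\widetilde g\in V$.
\end{proposition}
\begin{proof}
Let $E_g$ be the map that applies $\sigma(g|_{x_0\ldots x_{j-1}})$ to $y_j$ at every live position $j$ and
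changes nothing else. We first prove that $E_g\in V$.

Fix a list of transpositions $\pi_1,\ldots,\pi_l$, with repetitions, such that every element of $\Sym(X)$ has
the form $\pi_1^{\varepsilon_1}\cdots\pi_l^{\varepsilon_l}$ with $\varepsilon_i\in\{0,1\}$. Since $g$ is
computed by an $m$-cascade, Lemma~\ref{lemma_cascade} gives $u$-programs $K_1,\ldots,K_l$ with the following
property. If $K_i$ adds $F^i_j(p,w,x)$ to $u_j$, then the permutation
\[
\Psi_j=\pi_1^{F^1_j}\cdots\pi_l^{F^l_j}
\]
equals $\sigma(g|_{x_0\ldots x_{j-1}})$ at every live position $j$. At all positions, $\Psi_j$ depends only
on $p,w,x$.

The element $(K_iT_{\pi_i})^2$ adds $F^i_j$ to $u_j$ twice, so it leaves $u$ unchanged. It applies to $y_j$
the permutation
\[
\pi_i^{\,u_j+F^i_j}\,\pi_i^{\,u_j}=\pi_i^{F^i_j}.
\]
The element $(K_iB_{\pi_i})^2$ does the same at the positions that are not live and nothing at the live ones,
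because neither $K_i$ nor $B_{\pi_i}$ changes the segment of live positions. Put
\[
T=(K_1T_{\pi_1})^2\cdots(K_lT_{\pi_l})^2,\qquad B=(K_1B_{\pi_1})^2\cdots(K_lB_{\pi_l})^2.
\]
Then $B^{-1}$ applies $\Psi_j^{-1}$ to $y_j$ at the positions that are not live, and $T$ applies $\Psi_j$ to
$y_j$ at all positions. Neither of them changes $p,w,u,x$. Hence $E_g=TB^{-1}\in V$.

Let $E'_g$ be defined as $E_g$ with the roles of $x$ and $y$ exchanged. The generating set of $V$ and the
notion of a live position are symmetric in $x$ and $y$, and $g^{-1}$ is also computed by an $m$-cascade.
Therefore $E'_{g^{-1}}\in V$. We claim that
\begin{equation}\label{eq_factor}
E'_{g^{-1}}\,\widetilde g=E_g.
\end{equation}
Indeed, $\widetilde g$ preserves the live positions and applies $\sigma_j$ to $x_j$ and $y_j$ at each of them.
After that, $E'_{g^{-1}}$ applies to the new letter $\sigma_j(x_j)$ the permutation
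$\sigma(g^{-1}|_{g(y_0\ldots y_{j-1})})=\sigma_j^{-1}$. So the track $x$ is restored, and the track $y$ is
changed as by $E_g$. Equation~(\ref{eq_factor}) shows that $\widetilde g\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main1}]
By Proposition~\ref{prop_main}, the group $\cF_m(X)$ embeds in the finitely generated group $V$. By
Proposition~\ref{prop_alphabet}, $V$ is isomorphic to a subgroup $V_1$ of $\cF_m(X)$. Let $A$ consist of all
states of a finite generating set of $V_1$, together with all automorphisms that only permute the first
letter. Then $A\subset\cF_m(X)$ is a finite automaton and $V_1\leq\langle A\rangle$.

It remains to make the group self-replicating. Let $0,1\in X$. For $a\in A$ define $a^{*}$ by
\[
a^{*}(0v)=0a^{*}(v),\qquad a^{*}(1v)=1a(v),\qquad a^{*}(xv)=xv \ \mbox{ for } x\neq 0,1.
\]
An $m$-cascade for $a^{*}$ starts with two bits, which record whether a letter other than $0$ has been read
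and whether the first such letter was $1$. They are followed by a cascade for $a$, which runs only after both
bits are set. The same applies to $(a^{*})^{-1}=(a^{-1})^{*}$, so $a^{*}\in\cF_m(X)$.

The set $A\cup\{a^{*}:a\in A\}$ is a finite automaton, and we let $U(d,m)$ be the group it generates. This
group is transitive on $X$. If $\tau\in A$ exchanges the first letters $0$ and $1$, then $a^{*}$ and
$\tau a^{*}\tau$ fix the letter $0$, and their states at $0$ are $a^{*}$ and $a$. Hence $U(d,m)$ is
self-replicating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
Let $Z$ be the alphabet of $A$. Every $a\in A$ is computed by the machine with state set $A$ and transitions
$b\mapsto b|_z$, and likewise for $A^{-1}$. By Theorem~\ref{thm_KR} we have $\langle A\rangle\leq\cF_m(Z)$.
The output group of $A$ is $d$-bounded and contains $\sigma(h|_v)$ for all $h\in\langle A\rangle$ and all
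$v$. So $\langle A\rangle$ embeds in $\cF_m(X)$ by Proposition~\ref{prop_alphabet}, and hence in $U(d,m)$ by
Theorem~\ref{thm_main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main3}]
(a) We use the action of Brunner and Sidki over the alphabet $Z=\{0,1\}^n$. Let $M\in GL_n(\bZ)$ be congruent
to the identity modulo $2$. For $c\in\bZ^n$, the map $\xi\mapsto M\xi+c$ permutes $Z$ by $z\mapsto z+c$
modulo $2$. Its state at $z$ is the map of the same form with the carry
\[
c'=\left\lfloor\frac{c+Mz}{2}\right\rfloor,
\]
where the integer part is taken in each coordinate. If $K$ bounds the sums of the absolute values in the rows
of $M$, then the carries with all $|c_i|\leq K$ form a finite machine that computes $M$. Every word acts on
each coordinate of $c$ separately by a non-decreasing map, so all its periodic points are fixed. By
Theorem~\ref{thm_KR}, $M$ is computed by a $2$-cascade, and the same holds for $M^{-1}$. Thus the level two
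congruence subgroup lies in $\cF_2(Z)$, and the permutations of its states lie in the $2$-bounded group
$(\bZ/2)^n$. Proposition~\ref{prop_alphabet} and Theorem~\ref{thm_main1} embed it in $U(2,2)$.

Every polycyclic group embeds in some $GL_n(\bZ)$, and every finitely generated torsion-free nilpotent group
embeds in a group of upper unitriangular integer matrices \cite[Chapter~5]{Seg}. Conjugation by a diagonal
matrix multiplies the entry $(i,j)$ of such matrices by $2^{j-i}$ and so moves the latter group into the level
two subgroup.

(b) By restriction of scalars, we may assume that our finitely generated group $G$ is linear over
$\bF_p(x)$. Choose an irreducible polynomial $t\in\bF_p[x]$ that does not divide the denominators of the
entries of the generators of $G$ and of their inverses. Let $\mathcal O$ be the localization of $\bF_p[t]$ at
the ideal $(t)$. The ring $\bF_p[x]\otimes_{\bF_p[t]}\mathcal O$ is local, contains all these entries, and is
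free of finite rank over $\mathcal O$. Hence $G$ embeds in some $GL_n(\mathcal O)$. The subgroup $G_0$ of
matrices congruent to the identity modulo $t$ has finite index, so it has a finite symmetric generating set.

The group $G_0$ acts faithfully on $\bF_p[[t]]^n$, the space of sequences over $Z=\bF_p^n$. For a generator
$M$, the map $\xi\mapsto M\xi+c$ permutes $Z$ by the translation $z\mapsto z+c(0)$. Its state at $z$ has the
carry $\Lambda(c+Mz)$, where $\Lambda(c)=(c-c(0))/t$. Let $f\in\bF_p[t]$ be a common denominator of the
generators with $f(0)\neq 0$, and let $\Delta$ bound the degrees of $f$ and of the entries of all matrices
$fM$. The carries stay in the finite space of vectors $c$ for which $fc$ is polynomial of degree at most
$\Delta$. A word of length $j$ acts on this space by an affine map with linear part $\Lambda^j$.

Choose $N\geq 1$ such that $\Lambda^N$ is idempotent on this space, and pass to the alphabet $Z^N$. Now every
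non-empty word has linear part $\Lambda^N$. Hence a group contained in the transition monoid acts by
translations on the image of its identity element, and so it is a $p$-group. By Theorem~\ref{thm_KR} we have
$G_0\leq\cF_p(Z^N)$. The permutations of the states lie in an iterated wreath product of $p$-groups, which is
$p$-bounded. Proposition~\ref{prop_alphabet} and Theorem~\ref{thm_main1} embed $G_0$ in $U(p,p)$.

(c) Let $A$ be an automaton of polynomial activity over $X$. Adding inverses, we may assume that $A=A^{-1}$.
If $a\neq e$ and $a|_v=a|_{v'}=a$ for two words of the same length, then $v=v'$, since otherwise the activity
of $a$ would be exponential. For every non-trivial $a\in A$ that is its own state at some non-empty word,
choose such a word $v_a$. Let $N$ be a common multiple of the lengths of the words $v_a$.

Let $v$ be a non-empty word of length divisible by $N$, and suppose that $a|_{v^j}=a$ for some $a\neq e$ and
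$j\geq 1$. Then $v^j$ coincides with the power of $v_a$ of the same length. Hence $v$ is a power of $v_a$ and
$a|_v=a$. So over the alphabet $X^N$ all periodic points of the maps in the transition monoid are fixed, and
$\langle A\rangle\leq\cF_2(X^N)$ by Theorem~\ref{thm_KR}. The output group lies in an iterated wreath product
of copies of $\Sym(d)$. Proposition~\ref{prop_alphabet} and Theorem~\ref{thm_main1} finish the proof.
\end{proof}

\section{Examples}\label{Section_Example}

Let $X=\{0,1\}$, $m=2$, and let $a$ be the adding machine $\xi\mapsto\xi+1$ on the dyadic integers. It flips
the digit $x_j$ if and only if $x_0=\dots=x_{j-1}=1$. No workspace is needed here. A pass $K$ with a constant
instruction adds the indicator of this event to $u_j$. Similarly, a pass $K'$ that reads $y$ adds the
indicator of the event $y_0=\dots=y_{j-1}=0$, which controls $a^{-1}$. Write $T,B$ for the generators
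$T_\pi,B_\pi$ with $\pi=(0\,1)$, and $T',B'$ for their mirror images. Equation~(\ref{eq_factor}) becomes
\[
\widetilde a=(K'B')^2\,(K'T')^{-2}\,(KT)^2\,(KB)^{-2}.
\]
Take an input of length four with $p=0$, $w=0$, $x=1110$ and $y=1011$. The live positions are $0$ and $1$. The
four factors, applied from right to left, change the pair $(x,y)$ as follows:
\[
(1110,1011)\mapsto(1110,1000)\mapsto(1110,0111)\mapsto(0010,0111)\mapsto(0010,0111).
\]
The carry along $x$ reaches positions $2$ and $3$, but its effect there is cancelled. In the end $1$ has been
added to the first two digits of each copy, and the remaining digits are unchanged.

Our second example shows that the chain $\cF_m(X)$ does not stabilize for $X=\{0,1\}$. Let $\ell$ be an odd
prime and let $g(\xi)=\xi/\ell$. The states of $g$ are the maps $\xi\mapsto(\xi+c)/\ell$ with
$-\ell<c\leq 0$, and a letter $z$ changes $c$ to $(c+z)/2$ modulo $\ell$. If $j$ is the order of $2$ modulo
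$\ell$, then the word $0^{j-1}1$ acts on the states as the translation by $1/2$ modulo $\ell$, which is a
cycle of length $\ell$. On any machine that computes $g$, this word must therefore have a cycle of length
divisible by $\ell$. But the length of a cycle of a word on an $m$-cascade is a product of integers not
exceeding $m$. Hence $g\notin\cF_m(X)$ for $m<\ell$, while $g\in\cF_\ell(X)$. The Baumslag--Solitar group
$\langle a,g\rangle\cong BS(1,\ell)$ thus embeds in $U(2,\ell)$. We do not know whether one automaton group
contains these groups for all $\ell$.

\begin{thebibliography}{99}

\bibitem{AAV} G.~Amir, O.~Angel, B.~Vir\'ag, Amenability of linear-activity automaton groups,
\textit{J. Eur. Math. Soc.} 15 (2013), 705--730.

\bibitem{Bar} A.~Barenco et al., Elementary gates for quantum computation, \textit{Phys. Rev. A} 52 (1995),
3457--3467.

\bibitem{BKN} L.~Bartholdi, V.~Kaimanovich, V.~Nekrashevych, On amenability of automata groups,
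\textit{Duke Math. J.} 154 (2010), 575--598.

\bibitem{Ben} C.~H.~Bennett, Logical reversibility of computation, \textit{IBM J. Res. Develop.} 17 (1973),
525--532.

\bibitem{BeS} A.~Berlatto, S.~Sidki, Virtual endomorphisms of nilpotent groups, \textit{Groups Geom. Dyn.} 1
(2007), 21--46.

\bibitem{BK} I.~Bondarenko, R.~Kravchenko, Finite-state self-similar actions of nilpotent groups,
\textit{Geom. Dedicata} 163 (2013), 339--348.

\bibitem{BS} A.~Brunner, S.~Sidki, The generation of $GL(n,\bZ)$ by finite state automata,
\textit{Internat. J. Algebra Comput.} 8 (1998), 127--139.

\bibitem{Eil} S.~Eilenberg, \textit{Automata, Languages, and Machines}, Vol.~B, Academic Press, 1976.

\bibitem{GNS} R.~Grigorchuk, V.~Nekrashevych, V.~Sushchanskii, Automata, dynamical systems, and groups,
\textit{Proc. Steklov Inst. Math.} 231 (2000), 128--203.

\bibitem{Hig} G.~Higman, Subgroups of finitely presented groups, \textit{Proc. Roy. Soc. London Ser. A} 262
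(1961), 455--475.

\bibitem{KR} K.~Krohn, J.~Rhodes, Algebraic theory of machines. I. Prime decomposition theorem for finite
semigroups and machines, \textit{Trans. Amer. Math. Soc.} 116 (1965), 450--464.

\bibitem{Mat} O.~Mathieu, Which nilpotent groups are self-similar?, arXiv:2101.11291.

\bibitem{Nek} V.~Nekrashevych, \textit{Self-similar Groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{NS} V.~Nekrashevych, S.~Sidki, Automorphisms of the binary tree: state-closed subgroups and dynamics
of $1/2$-endomorphisms, in \textit{Groups: Topological, Combinatorial and Arithmetic Aspects}, London Math.
Soc. Lecture Note Ser. 311, 2004, 375--404.

\bibitem{OP} A.~Oliynyk, V.~Prokhorchuk, On exponentiation, $p$-automata and HNN extensions of free abelian
groups, arXiv:2308.05815.

\bibitem{Salo} V.~Salo, Universal groups of cellular automata, \textit{Colloq. Math.} 169 (2022), 39--77.

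\bibitem{Seg} D.~Segal, \textit{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{Sid} S.~Sidki, Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity,
\textit{J. Math. Sci.} 100 (2000), 1925--1943.

\end{thebibliography}

\end{document}
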